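# A direct proof of the subdivision theorem for tropical Wick vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rincón proved that a height function satisfies the tropical Wick relations if and only if it induces a subdivision into even Δ-matroid polytopes. We prove this from the definitions. The hard direction applies the exchange axiom once, in one cell, and needs no induction or local exchange theorem. We also give a computer-free proof that the Wick relations form a tropical basis exactly when $n\le 5$.

## 1. Introduction

Let $E$ be a finite set and let $p:2^E\to\mathbb R\cup\{\infty\}$ have nonempty *support* $\{X:p(X)<\infty\}$. We write $\triangle$ for symmetric difference and omit braces around singletons. The function $p$ is a *tropical Wick vector* if, for all $S,T\subseteq E$,

$$\min_{i\in S\triangle T}\big(p(S\triangle i)+p(T\triangle i)\big)\quad\text{is attained at least twice or equals }\infty. \tag{W}$$

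A nonempty family $\mathcal B\subseteq 2^E$ is an *even Δ-matroid* if it satisfies the following exchange axiom.

> **(Ex)** For all $X,Y\in\mathcal B$ and $a\in X\triangle Y$, there is $b\in X\triangle Y$ with $b\ne a$ and $Y\triangle\{a,b\}\in\mathcal B$.

For $v\in\mathbb R^E$ put $v(X)=\sum_{i\in X}v_i$. A *cell* of $p$ is the family of minimizers of $p-v$, for some $v$. If sets are identified with their indicator vectors, the cells are precisely the vertex sets of the polytopes in the regular subdivision induced by $p$.

**Theorem 1.** *The following are equivalent.*

1. *$p$ is a tropical Wick vector.*
2. *The support of $p$ and all cells of $p$ are even Δ-matroids.*
3. *All cells of $p$ are even Δ-matroids.*

The equivalence of (1) and (2) is Rincón's main theorem [R, Theorem 5.4]. It covers arbitrary supports and Wick relations of every length. When all sets in the support have the same size, it is the subdivision theorem for valuated matroids.

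The other result announced in the abstract of [R] concerns tropical bases. We prove it in the following sharp form; definitions are in Section 3.

**Theorem 2.** *The Wick relations on $n$ elements form a tropical basis if and only if $n\le5$. For each $n\ge6$ there is a non-realizable tropical Wick vector whose support consists of all even sets.*

### Previous work

Speyer [S] characterized matroid subdivisions of the hypersimplex by the three-term Plücker relations. For functions on an even Δ-matroid, a version of Theorem 1 in the language of optimization goes back to Murota [M1].

Rincón proves (2)⇒(1) in two stages. First he obtains the four-term relations, those with $|S\triangle T|=4$, from the characterization of even Δ-matroid polytopes by their edges (see [BGW]). Then he invokes Murota's local exchange theorem [M2] to obtain all the longer relations.

Cheung, Chin, Liu and Vinzant [CCLV], and Gross, Kühn and Luber [GKL], have since given local-to-global criteria for the edges of a subdivision. These connect subdivisions with the short relations. The passage to all relations is a separate statement, which [GKL] attribute to Murota and Rincón.

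Rincón proved Theorem 2 for $n\le5$ by Gfan computations on 35 supports. For $n\ge7$ he used rank functions, a case check and the Fano matroid. He conjectured that the relations are a tropical basis for $n=6$. Noble and Williams [NW] recently found non-representable even Δ-matroids on six elements, in a computer-assisted classification. Together with Rincón's argument, this already refutes the conjecture.

### What is new

The contribution is the proofs.

- The proof of Theorem 1 treats a relation of any length directly. It replaces both of Rincón's stages and quotes no theorem. In particular, it uses neither the edge characterization, nor strong exchange, nor local exchange. I know of no earlier proof of this kind.
- The proof of Theorem 2 replaces the computation for $n\le5$ by an averaging argument and an explicit lift. One dimension count handles all $n\ge6$.

The main proof follows the minimizers of $p(X)-\lambda|X|$ as $\lambda$ grows. Monotonicity of this sort is familiar from greedy algorithms [DT] and from gross substitutes in economics [KC]. The point here is that, after a change of coordinates, any failure of (W) contradicts it.

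## 2. Proof of Theorem 1

**(1)⇒(2).** Let $X,Y$ lie in the support and let $a\in X\triangle Y$. In (W) for $S=X\triangle a$ and $T=Y\triangle a$, the term $i=a$ is the finite number $p(X)+p(Y)$. So some $b\ne a$ in $X\triangle Y$ satisfies

$$p(X\triangle\{a,b\})+p(Y\triangle\{a,b\})\le p(X)+p(Y).$$

Thus both new sets lie in the support. Replacing $p$ by $p-v$ subtracts $v(X)+v(Y)$ from each side. Hence, if $X$ and $Y$ minimize $p-v$, so do both new sets.

**(2)⇒(3)** is trivial.

**(3)⇒(1).** Three operations preserve (3).

- *Subtracting a linear function $v$.* The cells do not change.
- *Twisting*, that is, passing to $X\mapsto p(X\triangle S)$. Since $v(X\triangle S)$ is an affine function of $X$, the cells are twisted in the same way, and (Ex) is unaffected.
- *Restricting* to the subsets of some $D\subseteq E$, provided one of them is in the support. A cell of the restriction is a cell of $p$: take $v_j$ very negative for $j\notin D$.

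In particular, two sets in the support cannot differ in a single element $a$. Otherwise these operations would produce the cell $\{\emptyset,\{a\}\}$, which violates (Ex).

*Normalization.* Suppose (W) fails for $S,T$, so that its minimum is finite and attained only at $i=a$. Twist by $S$ and restrict to $S\triangle T$. We may then assume $S=\emptyset$ and $T=E$, and the failure reads

$$p(a)+p(E-a)<p(i)+p(E-i)\qquad(i\ne a),$$

with $p(a)$ and $p(E-a)$ finite. We can therefore choose $v_a=0$ and real numbers $v_i$ with

$$p(E-a)-p(E-i)<v_i<p(i)-p(a)\qquad(i\ne a).$$

After replacing $p$ by $p-v$, we have

$$p(a)<p(i)\quad\text{and}\quad p(E-a)<p(E-i)\qquad(i\ne a). \tag{$*$}$$

Also $p(\emptyset)=p(E)=\infty$, since these sets differ in one element from $\{a\}$ and $E-a$ respectively.

*The sweep.* For $\lambda\in\mathbb R$, let $\mathcal C_\lambda$ be the cell of minimizers of $p(X)-\lambda|X|$. By $(*)$, its only member is $\{a\}$ when $\lambda\ll0$, and its only member is $E-a$ when $\lambda\gg0$.

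So the set of $\lambda$ for which some member of $\mathcal C_\lambda$ contains $a$ is nonempty and bounded above. It is a finite union of closed intervals. Let $\lambda$ be its maximum, and take $X\in\mathcal C_\lambda$ with $a\in X$.

For $\mu$ slightly larger than $\lambda$ we have $\mathcal C_\mu\subseteq\mathcal C_\lambda$, because there are only finitely many sets. Take $Y\in\mathcal C_\mu$. Then $a\notin Y$, by the choice of $\lambda$.

Apply (Ex) to $X,Y,a$ in $\mathcal C_\lambda$. It gives a set $Z=Y\triangle\{a,b\}\in\mathcal C_\lambda$, which satisfies $a\in Z$ and $|Z|\ge|Y|$. Since $Z$ ties with $Y$ at $\lambda$,

$$\big(p(Z)-\mu|Z|\big)-\big(p(Y)-\mu|Y|\big)=-(\mu-\lambda)\big(|Z|-|Y|\big)\le0 .$$

Thus $Z$ lies in $\mathcal C_\mu$ and contains $a$, contradicting the choice of $\lambda$. ∎

This completes the proof of the main theorem. The rest of the paper proves Theorem 2.

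## 3. Proof of Theorem 2

Let $E=[n]$. Let $I_n$ be the ideal, over the Puiseux series, generated by the Wick quadrics

$$\sum_{i\in S\triangle T}\pm\, w_{S\triangle i}\,w_{T\triangle i}.$$

Call $p$ *realizable* if it lies on the tropical hypersurface of every $f\in I_n$. The Wick relations are a *tropical basis* if every tropical Wick vector is realizable. Since $I_n\subseteq I_{n+1}$, realizability passes to restrictions.

Let $K=\mathbb C((t^{\mathbb R}))$ be the field of Hahn series, with the convention $t^\infty=0$. Let $W_n$ be the zero set of $I_n$ over $K$, the affine cone of pure spinors. The coordinatewise valuation of a point of $W_n$ is realizable, because a vanishing sum cannot have a unique nonzero term of least valuation.

We use three classical facts about pure spinors; see [Ch] and [R, §2].

- Up to fixed signs, the principal Pfaffians $(\operatorname{Pf}A_X)_{X\subseteq E}$ of a skew-symmetric matrix $A$ form a point of $W_n$. Here $\operatorname{Pf}A_\emptyset=1$ and odd Pfaffians are $0$.
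- Up to signs of coordinates, $W_n$ is invariant under twists and permutations of $E$.
- $\dim W_n=\binom n2+1$.

### 3.1. The case $n\ge6$

We compare dimensions, as is done for Dressians and tropical Grassmannians in [HJJS]. Let

$$\mathcal R=\{123,\,134,\,145,\,156,\,126,\,235,\,346,\,245,\,356,\,246\}$$

be the six-vertex triangulation of the real projective plane. The link of each vertex is a 5-cycle.

No three members of $\mathcal R$ are pairwise at distance 2, where distance means $|X\triangle Y|$. Indeed, three such triples would share a vertex, and would give three pairwise intersecting edges in its link.

Let $p$ be $\infty$ on even subsets of $[n]$, zero on odd subsets outside $\mathcal R$, and arbitrary positive reals on $\mathcal R$. We check (W).

All terms are infinite unless $S$ and $T$ are even, so assume they are. Then $d=|S\triangle T|$ is even. If $d=0$ there are no terms, and if $d=2$ there are two identical terms. For $d\ge4$ it suffices to find two terms that avoid $\mathcal R$, since these take the least possible value $0$.

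- If $d=4$, any two sets from different terms are at distance 2. So at most two of the four terms involve $\mathcal R$.
- If $d\ge6$, the sets $S\triangle i$ are pairwise at distance 2, and so are the sets $T\triangle i$. So at most four terms involve $\mathcal R$.

Thus $p$ is a tropical Wick vector. So is $p+c+v$, for every constant $c$ and linear function $v$.

Now consider the 17 coordinates indexed by $\{1\},\dots,\{6\}$, by $\{1,2,3,4,5\}$, and by $\mathcal R$. The first seven coordinates of $p+c+v$ are $c+v_1,\dots,c+v_6$ and $c+v_1+\dots+v_5$. These are independent linear forms in $(c,v)$. The last ten coordinates can be raised independently. Hence our vectors project onto a nonempty open subset of $\mathbb R^{17}$.

But $\dim W_6=16$, so $I_6$, and hence $I_n$, contains a nonzero polynomial in these 17 coordinates. Its tropical hypersurface in $\mathbb R^{17}$ lies in finitely many hyperplanes. Therefore one of our vectors is not realizable. Its support consists of all odd sets, and twisting by $\{1\}$ gives all even sets. ∎

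### 3.2. The case $n\le5$

Extending a tropical Wick vector by $\infty$ to a larger ground set preserves (W), since all terms of the new relations are infinite. So we may assume $n=5$.

Let $p$ be a tropical Wick vector. Its support is an even Δ-matroid by Theorem 1. Repeated use of (Ex) shows that all sets in the support have the same parity.

We lift $p$ to $W_5$ in a well-chosen Pfaffian chart. Corey [Co] uses a related elimination in charts for unvaluated Coxeter matroids of type $E_6$.

**Step 1: choose the chart by averaging.** The 5-cube has ten facets, namely $\{X:k\in X\}$ and $\{X:k\notin X\}$ for $k\in E$. In each facet, the eight sets of the relevant parity form four pairs $\{X,\,X\triangle(E-k)\}$. These pairs give the four terms of one relation (W).

Call a set *tight* in the facet if its term equals the minimum of that relation. In every facet, at least half of the support sets are tight. Indeed, if the minimum is $\infty$, all of them are. Otherwise at least four of the eight sets are both tight and in the support.

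Each set lies in five facets. By averaging, some set in the support is tight in at least three. After twisting, relabelling and adding a constant, we may assume that this set is $\emptyset$, that $p(\emptyset)=0$, and that it is tight for $k=1,2,3$.

Write $p_{ij}=p(\{i,j\})$ and $q_k=p(E-k)$. Let $m_k$ be the least of the three sums $p_{ij}+p_{rs}$ with $\{i,j,r,s\}=E-k$. The relations on the facets through $\emptyset$ show that:

- $q_k\ge m_k$ for all $k$, with equality for $k=1,2,3$;
- if $q_k>m_k$, then at least two of the three sums equal $m_k$.

It suffices to find a skew-symmetric matrix $A=(a_{ij})$ over $K$ with $\operatorname{val}a_{ij}=p_{ij}$ and $\operatorname{val}P_k=q_k$, where $P_k=\operatorname{Pf}A_{E-k}$.

**Step 2: arrange $P_4$ and $P_5$.** We have

$$P_5=a_{23}a_{14}-a_{13}a_{24}+a_{12}a_{34},\qquad P_4=a_{23}a_{15}-a_{13}a_{25}+a_{12}a_{35}.$$

For $i<j$, start with $a_{ij}=\alpha_{ij}t^{p_{ij}}$, where

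$$\alpha_{12}=\alpha_{23}=1,\quad\alpha_{13}=-1,\quad\alpha_{i4}=x_i,\quad\alpha_{i5}=y_i\quad(i\le3),\quad\alpha_{45}=z.$$

The $i$-th terms of $P_5$ and $P_4$ then have coefficients $x_i$ and $y_i$.

If $q_5>m_5$, let $I\subseteq\{1,2,3\}$ index the terms of $P_5$ with exponent $m_5$. Otherwise put $I=\emptyset$. Define $J$ in the same way from $P_4$. Choose $(x,y,z)$ generically in the linear space

$$L=\Big\{(x,y,z)\in\mathbb C^7:\ \sum_{i\in I}x_i=\sum_{i\in J}y_i=0\Big\}.$$

Neither $I$ nor $J$ is a singleton, so all seven coordinates are nonzero. Hence $\operatorname{val}a_{ij}=p_{ij}$.

If $q_5=m_5$, then $x$ is unconstrained, so $\operatorname{val}P_5=q_5$.

Otherwise $\operatorname{val}P_5>m_5$. Choose $i\in I$, let $c\in\{a_{23},-a_{13},a_{12}\}$ be the coefficient of $a_{i4}$ in $P_5$, and add $(t^{q_5}-P_5)/c$ to $a_{i4}$. This makes $P_5=t^{q_5}$. The correction has valuation greater than $m_5-\operatorname{val}c=p_{i4}$, so the leading term of $a_{i4}$ is unchanged.

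Treat $P_4$ in the same way, using an entry $a_{j5}$ with $j\in J$. This does not affect $P_5$.

**Step 3: there is no cancellation in $P_1,P_2,P_3$.** Let $\{i,j,k\}=\{1,2,3\}$ with $i<j$, so that

$$P_k=a_{ij}a_{45}-a_{i4}a_{j5}+a_{i5}a_{j4}.$$

We must show that $\operatorname{val}P_k=m_k$. If $m_k=\infty$, then $P_k=0$, as required. Otherwise the coefficient of $t^{m_k}$ in $P_k$ is a nonempty subsum of

$$\pm z-x_iy_j+x_jy_i.$$

By genericity, it is enough to show that this subsum is not identically zero on $L$.

This is clear if the subsum contains $z$ or has only one term. The remaining subsum $x_jy_i-x_iy_j$ can vanish identically only if $I=J=\{i,j\}$. Indeed, in any other case one of the pairs $(x_i,x_j)$, $(y_i,y_j)$ ranges over all of $\mathbb C^2$, independently of the other.

Suppose this exceptional case occurs. It is a condition on $p$ alone, so we may relabel and take $k=3$. Then

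$$\begin{aligned}
q_3=p_{14}+p_{25}=p_{15}+p_{24}&<p_{12}+p_{45},\\
p_{13}+p_{24}&<\min(p_{12}+p_{34},\,q_5),\\
p_{13}+p_{25}&<\min(p_{12}+p_{35},\,q_4).
\end{aligned}$$

All quantities on the left are finite. Add $p_{13}$, $p_{15}$ and $p_{14}$ to the three lines respectively, so that each left side becomes $p_{13}+q_3$. Since

$$q_2=\min(p_{13}+p_{45},\ p_{15}+p_{34},\ p_{14}+p_{35}),$$

we obtain

$$p_{13}+q_3<\min(p_{12}+q_2,\ p_{14}+q_4,\ p_{15}+q_5).$$

This contradicts (W) for $S=\{1\}$ and $T=E$. Hence $\operatorname{val}P_k=q_k$ for every $k$, and $p$ is realizable. ∎
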